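\documentclass[10pt,oneside,a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\p}{\widetilde{p}}
\newcommand{\m}{\widetilde{m}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\one}{\mathbf{1}}

\title[Angular integrability: a short proof]
{A short proof of the regularity criterion with angular integrability
for the Navier--Stokes equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Luc\`a proved that a weak solution of the Navier--Stokes equation in $\Rn$ is
regular everywhere if a critical weighted radial-angular norm is finite and the
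angular exponent is large enough. We prove this theorem directly, for a wider
range of exponents, using H\"older's inequality on spherical caps and a Neumann
series. The proof does not rely on any other regularity criterion.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $n\ge3$ and $0<T<\infty$. The velocity $u$ and the pressure $P$ of an
unforced incompressible viscous fluid satisfy, on $(0,T)\times\Rn$,
\begin{equation}\label{NS}
\left\{
\begin{array}{rcl}
\partial_t u+\nabla\cdot(u\otimes u)-\Delta u&=&-\nabla P\\
\nabla\cdot u&=&0\\
u(0,\cdot)&=&u_0 .
\end{array}\right.
\end{equation}
Weak solutions exist for every divergence free $u_0\in L^2$ \cite{Hopf,Ler}. As in
\cite{Lu}, we work with all weak solutions that are square integrable in time with
values in $L^2_{\rm uloc}$ (see Section~\ref{sec:int}), and we do not require an
energy inequality.

\begin{definition}[\cite{CKN}]\label{def:reg}
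A subset of $(0,T)\times\Rn$ is \emph{regular} if each of its points has a
neighbourhood on which $u$ is essentially bounded.
\end{definition}

The classical sufficient condition for regularity is $u\in L^s_TL^p_x$ with
$2/s+n/p=1$ and $p>n$ \cite{FJR,Ser,Str}; for recent local versions outside the
energy class see \cite{CGPS,Gal}. Zhou \cite{Zhou} inserted a weight $|x|^\alpha$
in this norm and obtained regularity at $x=0$. Luc\`a \cite{Lu} then showed that a
weighted bound gives regularity in the whole space if it carries enough
integrability on the spheres centred at the origin. This is measured by
\[
\|f\|_{L^p_{|x|}L^{\p}_\theta}:=
\Big(\int_0^\infty\|f(\rho\,\cdot)\|^p_{L^{\p}(\mathbb S^{n-1})}\,
\rho^{n-1}d\rho\Big)^{1/p},
\]
with the usual change for $p=\infty$. The scaling invariant hypothesis is
\begin{equation}\label{hyp}
\big\||x|^\alpha u\big\|_{L^s_TL^p_{|x|}L^{\p}_\theta}<\infty,
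\qquad \frac2s+\frac np=1-\alpha .
\end{equation}

\begin{theorem}[{\cite[Theorem 1.3]{Lu}}]\label{thm:Luca}
Let $u$ be a weak solution of \eqref{NS} with divergence free Schwartz datum, and
assume \eqref{hyp}. Then $(0,T)\times\Rn$ is regular in each of the following cases:
\begin{itemize}
\item[(a)] $\frac{1-n}2<\alpha<0$; \
$\max\big(2,\frac n{1-\alpha}\big)<p\le\frac{1-n}\alpha$ or $p=2$; \
$\max\big(2,\frac2{1-\alpha}\big)<s<\infty$ or $s=\frac2{1-\alpha}$; \
$\p\ge\max\big(2n,\frac{(n-1)p}{\alpha p+n-1}\big)$.
\item[(b)] $0\le\alpha<\frac12$; \ $2n<p\le\infty$; \
$\frac2{1-\alpha}\le s<\infty$; \ $\p\ge\frac{(n-1)p}{\alpha p+n-1}$.
\end{itemize}
\end{theorem}

Our purpose is to give a short proof of this theorem. We prove it in the following
stronger form, where the sign of $\alpha$ plays no role.

\begin{theorem}\label{thm:main}
Let $u$ be a weak solution of \eqref{NS} with $u_0\in L^2_{\rm uloc}$, and assume
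\eqref{hyp} with
\begin{equation}\label{ind}
2\le s<\infty,\qquad 2\le p,\p\le\infty,\qquad
\Lambda:=\alpha+\frac{n-1}p-\frac{n-1}{\p}\ge0 .
\end{equation}
Then $u\in L^\infty((t_0,T)\times\Rn)$ for every $t_0\in(0,T)$. In particular
$(0,T)\times\Rn$ is regular.
\end{theorem}

\begin{remark}
The index $\Lambda$ is taken from \cite{Lu}. The restrictions $\p\ge2n$, $p>2n$ and
$\alpha<1/2$ are no longer needed. Theorem~\ref{thm:main} also contains
\cite[Theorem 4.1]{Lu}, which extends Theorem~\ref{thm:Luca} to $L^2$ data
satisfying an additional weighted bound.
\end{remark}

The proof in \cite{Lu} starts from the mixed norm Stein--Weiss inequalities of
\cite{DL}. It derives global and localized decay estimates from them, applies real
interpolation, chooses auxiliary exponents according to the sign of $\alpha$, and
ends by invoking the classical criterion. The proof below needs none of these
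ingredients, and no existence or uniqueness theorem. It has two steps.
\begin{enumerate}
\item A ball far from the origin meets each sphere in a small cap. When
$\Lambda\ge0$, H\"older's inequality therefore bounds $u(t)$ in $L^2$ on every
ball, uniformly in the centre.
\item If one factor of $u\otimes u$ is regarded as a coefficient, the equation is
linear. By (1) and Cauchy--Schwarz, on short time intervals the linear operator is
a contraction both on a space that contains $u$ and on the smaller space
$L^q_tL^\infty_x$. Hence $u$ lies in the smaller space.
\end{enumerate}
Apart from the integral form of \eqref{NS} and the size of its kernel, we quote only
the Hardy--Littlewood--Sobolev inequality on the line and, for $s=2$, Plancherel's
theorem.

The closest earlier work concerns Morrey spaces. Step (1) is an embedding into
$\dot M^{2,n/\sigma}$, with $\sigma=1-2/s$. Lemari\'e-Rieusset showed that such
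spaces can replace Lebesgue spaces in the Prodi--Serrin energy argument for Leray
solutions in $\R^3$ \cite{Lem07,Lem19}, and he used heat kernel estimates for
products in these spaces in \cite[Section 2]{Lem22}. For parabolic Morrey criteria
see \cite{Kuk,OL}. Weighted and Morrey norms are compared in \cite{Lu} too, but only
on cylinders centred at the pole of the weight. I have not found in the literature
the observation that $\Lambda\ge0$ is exactly what controls all the other centres.
The devices in step (2) are known. Fractional integration in time comes from
\cite{FJR}, one factor is frozen as in the uniqueness proof of \cite{Mon}, and
contraction in two spaces is the ``regularity lifting'' of \cite{CL}. The splitting
used for $s=2$ is in the manner of \cite{KT}.

The paper \cite{Lu} also contains a criterion for regularity at the origin alone
(Theorem 1.4 there), which is reduced to that of Zhou. As a complement we record a
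version of it that follows from an $\varepsilon$-regularity theorem of Gustafson,
Kang and Tsai \cite{GKT}. It is not used in the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:loc}
Let $n=3$ and let $u$ be a suitable weak solution satisfying \eqref{hyp} with
$\alpha\ge-1$, $1\le s<\infty$ and $2/s+3/\p\le2$. Then $(0,T)\times\{0\}$ is regular.
\end{proposition}

\begin{remark}
For $n=3$ the exponents of \cite[Theorem 1.4]{Lu} satisfy $\alpha\ge-1/2$,
$1<s<\infty$ and $2/\p\le\min(\alpha,0)+1/2+2/p$. This gives $2/s+3/\p\le7/4$, so all
of them are covered. So is $(\alpha,s,p,\p)=(-2/3,3,3,9/4)$; the question whether
$\p<3$ is possible in this case was raised in \cite{Lu}. For this local criterion we
make no claim when $n\ge4$ or when the solution is not suitable.
\end{remark}

Section~\ref{sec:int} fixes the notion of solution, Section~\ref{sec:est} contains
the two estimates we need, and Section~\ref{sec:proof} completes the proofs. We write
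$A\lesssim B$ if $A\le CB$ with $C$ depending only on $n$ and the exponents.

\section{Integral formulation}\label{sec:int}

Let $\|f\|_{L^2_{\rm uloc}}:=\sup_x\|f\|_{L^2(B(x,1))}$, and let $\mathbb P$ be the
Leray projection. A \emph{weak solution} is a distributional solution of \eqref{NS}
that belongs to $L^2((0,T');L^2_{\rm uloc})$ for all $T'<T$, with the usual pressure
$\nabla P=(\mathbb P-1)\nabla\cdot(u\otimes u)$. Equivalently
\cite[Chapter 11]{Lem02}, $u$ is a divergence free field in this class such that
\begin{equation}\label{mild}
u(t)=e^{t\Delta}u_0-\int_0^tK_{t-\tau}*(u\otimes u)(\tau)\,d\tau
\qquad\text{for a.e. }t\in(0,T),
\end{equation}
where $K_t$ is the kernel of $e^{t\Delta}\mathbb P\nabla\cdot$. This is the setting
of \cite[Section 2]{Lu}, and it includes the Leray--Hopf solutions.

We have $|\widehat{K_t}(\xi)|\lesssim|\xi|e^{-t|\xi|^2}$ by definition, and
$|K_t(x)|\lesssim(\sqrt t+|x|)^{-n-1}$ by the classical estimate of Oseen
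\cite[Chapter 11]{Lem02}. Put
\[
G_t(x):=\frac{c_n\sqrt t}{(\sqrt t+|x|)^{n+1}},
\]
with $c_n$ chosen so that $\int G_t=1$. Then
\begin{equation}\label{ker}
|e^{t\Delta}f|\lesssim G_t*|f|,\qquad |K_t|\lesssim t^{-1/2}G_t .
\end{equation}
In particular the integral in \eqref{mild} converges absolutely in $L^1_{\rm uloc}$
for a.e.\ $t$. Call $t$ \emph{admissible} if this happens and \eqref{mild} holds at
$t$. For admissible $a<t$, apply $e^{(t-a)\Delta}$ to the identity at time $a$ and
subtract it from the identity at time $t$. This gives
\begin{equation}\label{restart}
u(t)+Lu(t)=e^{(t-a)\Delta}u(a),\qquad\text{where}\quad
Lv(t):=\int_a^tK_{t-\tau}*(u\otimes v)(\tau)\,d\tau .
\end{equation}
The solution $u$ is fixed throughout, so $L$ is a linear operator.

\section{Estimates for the heat and Oseen kernels}\label{sec:est}

In this section we assume \eqref{hyp} and \eqref{ind}, and we set
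\[
\|f\|_X:=\big\||x|^\alpha f\big\|_{L^p_{|x|}L^{\p}_\theta},\qquad
\varphi(t):=\|u(t)\|_X,\qquad
\sigma:=\alpha+\frac np=1-\frac2s .
\]
Thus $\varphi\in L^s(0,T)$ and $0\le\sigma<1$. The weight and the angular exponent
enter only through the next lemma.

\begin{lemma}\label{lem:ball}
For all $x\in\Rn$ and $r,t>0$,
\begin{equation}\label{ball}
\|f\|_{L^2(B(x,r))}\lesssim r^{\frac n2-\sigma}\|f\|_X,\qquad
(G_t*|f|^2)(x)\lesssim t^{-\sigma}\|f\|_X^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $B=B(x,r)$, $\frac1m=\frac12-\frac1p$ and $\frac1{\m}=\frac12-\frac1{\p}$.
H\"older's inequality, first on each sphere and then in the radius, gives
\[
\|f\|_{L^2(B)}\le N\|f\|_X,\qquad
N:=\big\||y|^{-\alpha}\one_B\big\|_{L^m_{|y|}L^{\m}_\theta}.
\]
If $|x|\le2r$, then $B\subset B(0,3r)$, and $N\lesssim r^{n/2-\sigma}$ because
$\frac nm-\alpha=\frac n2-\sigma>0$. If $R:=|x|>2r$, every $y\in B$ satisfies
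$\big||y|-R\big|<r$ and $\big|\frac y{|y|}-\frac xR\big|<\frac{2r}R$. The second
condition defines a cap of measure $\lesssim(r/R)^{n-1}$, so
\[
N\lesssim R^{-\alpha}\,(rR^{n-1})^{\frac1m}\Big(\frac rR\Big)^{\frac{n-1}{\m}}
=r^{\frac n2-\sigma}\Big(\frac rR\Big)^{\Lambda}\le r^{\frac n2-\sigma}.
\]
This proves the first bound. For the second, write
$G_t(z)=C\sqrt t\int_{|z|}^\infty(\sqrt t+r)^{-n-2}dr$ and use Fubini's theorem:
\[
(G_t*|f|^2)(x)
=C\int_0^\infty\frac{\sqrt t\,\|f\|^2_{L^2(B(x,r))}}{(\sqrt t+r)^{n+2}}\,dr
\lesssim\|f\|_X^2\int_0^\infty\frac{\sqrt t\;r^{n-2\sigma}\,dr}{(\sqrt t+r)^{n+2}}
\lesssim t^{-\sigma}\|f\|_X^2 .\qedhere
\]
\end{proof}

By Cauchy--Schwarz, $G_t*(|f||g|)\le(G_t*|f|^2)^{1/2}(G_t*|g|^2)^{1/2}$. Since
$\frac{1+\sigma}2=1-\frac1s$, we obtain from \eqref{ker} and \eqref{ball} the
pointwise decay estimates
\begin{align}
|e^{t\Delta}f|&\lesssim t^{-\sigma/2}\|f\|_X,\label{heat}\\
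|K_t*(f\otimes g)|&\lesssim t^{\frac1s-1}\|f\|_X\,(G_t*|g|^2)^{1/2}.\label{oseen}
\end{align}

We now integrate in time. For an interval $I=(a,b)\subset(0,T)$ of length at most
$1$, and $2<q<\infty$, let $Z_q\subset Y$ be the Banach spaces of measurable vector
fields on $I\times\Rn$ with the norms
\[
\|v\|_{Z_q}:=\|v\|_{L^q(I;L^\infty(\Rn))},\qquad
\|v\|_Y:=\sup_{x\in\Rn}\|v\|_{L^2(I\times B(x,1))}.
\]
By \eqref{ball} with $r=1$, we have $u\in Y$.

\begin{proposition}\label{prop:L}
The operator $L$ of \eqref{restart} is bounded on $Z_q$ and on $Y$, in both cases
with norm $\lesssim\|\varphi\|_{L^s(I)}$.
\end{proposition}

\begin{proof}
By the Hardy--Littlewood--Sobolev inequality \cite[Chapter V, Theorem 1]{Stein},
convolution with $|t|^{1/s-1}$ maps $L^k(\R)$ to $L^\ell(\R)$ if $1<k<\ell<\infty$
and $\frac1k=\frac1s+\frac1\ell$. With H\"older's inequality this gives
\begin{equation}\label{HLS}
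\Big\|\int_a^t(t-\tau)^{\frac1s-1}\varphi(\tau)\psi(\tau)\,d\tau\Big\|_{L^\ell(I)}
\lesssim\|\varphi\|_{L^s(I)}\|\psi\|_{L^\ell(I)}
\qquad\text{if }\ 0<\frac1\ell<1-\frac1s .
\end{equation}
The bound on $Z_q$ follows from \eqref{oseen} and \eqref{HLS} with $\ell=q$ and
$\psi(\tau)=\|v(\tau)\|_{L^\infty}$.

For the bound on $Y$, fix $B=B(x,1)$ and put
\[
w(y):=(1+|y-x|)^{-n-1},\qquad
\psi(\tau):=\Big(\int w(y)\,|v(\tau,y)|^2dy\Big)^{1/2}.
\]
Summing over unit cubes, we get $\|\psi\|_{L^2(I)}\lesssim\|v\|_Y$. It therefore
suffices to prove
\begin{equation}\label{goal}
\|Lv\|_{L^2(I\times B)}\lesssim\|\varphi\|_{L^s(I)}\|\psi\|_{L^2(I)} .
\end{equation}

\emph{Case $s>2$.} For $0<t\le1$ we have $G_t*\one_B\lesssim w$, and so
\[
\int_BG_t*|v(\tau)|^2=\int(G_t*\one_B)\,|v(\tau)|^2\lesssim\psi(\tau)^2 .
\]
By \eqref{oseen}, then,
$\|Lv(t)\|_{L^2(B)}\lesssim\int_a^t(t-\tau)^{1/s-1}\varphi\psi\,d\tau$, and
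\eqref{HLS} with $\ell=2$ gives \eqref{goal}.

\emph{Case $s=2$.} Here $\sigma=0$, and letting $r\to0$ in \eqref{ball} shows that
$\|u(\tau)\|_{L^\infty}\lesssim\varphi(\tau)$. Split $u\otimes v=F_1+F_2$, with
$F_1=\one_{B(x,2)}\,u\otimes v$. Plancherel's theorem gives
$\int_0^\infty\|K_t*F\|_{L^2}^2\,dt\lesssim\|F\|_{L^2}^2$ for $F\in L^2(\Rn)$. By
Minkowski's inequality in $\tau$, the contribution of $F_1$ to $Lv$ thus has
$L^2(I\times\Rn)$ norm
\[
\lesssim\int_I\|F_1(\tau)\|_{L^2}\,d\tau\lesssim\int_I\varphi\psi\,d\tau .
\]
If $z\in B$ and $y\notin B(x,2)$, then $|K_t(z-y)|\lesssim w(y)$ for all $t>0$. So at
each point of $I\times B$ the contribution of $F_2$ is
\[
\lesssim\int_I\varphi(\tau)\int w(y)\,|v(\tau,y)|\,dy\,d\tau
\lesssim\int_I\varphi\psi\,d\tau .
\]
Since $|I|\le1$, \eqref{goal} follows by Cauchy--Schwarz.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

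\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $2<q<\infty$. Since $\varphi\in L^s(0,T)$ and $s<\infty$,
Proposition~\ref{prop:L} provides $\delta_q\in(0,1]$ such that $L$ has norm at most
$\frac12$ on both $Z_q$ and $Y$ whenever $|I|\le\delta_q$. Let $a$ be admissible,
$I=(a,\min(a+\delta_q,T))$ and $h(t)=e^{(t-a)\Delta}u(a)$. We claim that
\begin{equation}\label{lift}
h\in Z_q\quad\Longrightarrow\quad u\in Z_q .
\end{equation}
Indeed, $v=\sum_{j\ge0}(-L)^jh$ converges in $Z_q$ and solves $v+Lv=h$. By
\eqref{restart}, $u$ solves the same equation. Both $u$ and $v$ lie in $Y$, where
$1+L$ is injective, so $u=v$.

We use \eqref{lift} twice. First take $q>2$ with $q\sigma<2$, which is possible
because $\sigma<1$. By \eqref{heat}, $h\in Z_q$ whenever $\varphi(a)<\infty$, hence
for a.e.\ $a$. The corresponding open intervals $I$ cover $(0,T)$, so
$u(t)\in L^\infty(\Rn)$ for a.e.\ $t$.

Next take $q=6$ and any admissible $a$ with $u(a)\in L^\infty$. Now $h$ is bounded,
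so $u\in Z_6$. Since $\|K_t\|_{L^1}\lesssim t^{-1/2}\in L^{3/2}(0,1)$, equation
\eqref{restart} and H\"older's inequality give, for a.e.\ $t\in I$,
\[
\|u(t)\|_{L^\infty}
\le\|u(a)\|_{L^\infty}+C\int_a^t\frac{\|u(\tau)\|_{L^\infty}^2}{\sqrt{t-\tau}}\,d\tau
\le\|u(a)\|_{L^\infty}+C\|u\|_{Z_6}^2 .
\]
Almost every $a$ can be used, and $\delta_6$ does not depend on $a$. Hence finitely
many of these intervals cover $(t_0,T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Luca}]
We check \eqref{ind}. In both cases $\alpha+\frac{n-1}p\ge0$, and the inequality
$\p\ge\frac{(n-1)p}{\alpha p+n-1}$ is the same as $\Lambda\ge0$. In case (a),
$2\le p<\infty$ and $\p\ge2n$. The value $s=\frac2{1-\alpha}$ would force $p=\infty$
in \eqref{hyp}, so $2<s<\infty$. In case (b), $p>2n$ and $2\le s<\infty$, while
$\frac{n-1}{\p}\le\alpha+\frac np<1$ gives $\p>n-1\ge2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:loc}]
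Recall that $u$ is suitable if, locally, $u\in L^\infty_tL^2_x\cap L^2_tH^1_x$,
$P\in L^{3/2}_{t,x}$ and the local energy inequality holds. Fix $\bar t\in(0,T)$, and
let $I_r=(\bar t-r^2,\bar t)$ and $B_r=B(0,r)$. Define $m$ by $\frac3m+\frac2s=2$. By
\cite[Theorem 1.1(i)]{GKT}, $u$ is bounded on some cylinder $I_r\times B_r$ if
\begin{equation}\label{GKT}
\lim_{r\to0}\ r^{-1}\|u\|_{L^s(I_r;L^m(B_r))}=0 .
\end{equation}
The same condition gives boundedness on a full neighbourhood of
$(\bar t,0)$.\footnote{Under \eqref{GKT}, the proof in \cite{GKT} makes
$r^{-2}\int_{I_r\times B_r}(|u|^3+|P|^{3/2})$ as small as we wish for some $r$. This
persists when $\bar t$ is increased slightly. The one-scale criterion of
\cite{CKN,Lin} then bounds $u$ on the shifted cylinder of radius $cr$, with $c>0$
absolute, and this cylinder contains $(\bar t,0)$ in its interior.}
By hypothesis $m\le\p$ and $\frac1k:=\frac1m-\frac1p=\frac{1+\alpha}3\ge0$. With
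$\varphi$ defined as in Section~\ref{sec:est}, H\"older's inequality yields
\[
\|u(t)\|_{L^m(B_r)}\lesssim\big\||x|^{-\alpha}\big\|_{L^k(B_r)}\,\varphi(t)
\lesssim r\,\varphi(t).
\]
Since $\|\varphi\|_{L^s(I_r)}\to0$, condition \eqref{GKT} holds.
\end{proof}

\section{Final remarks}

The condition $\Lambda\ge0$ is necessary in Lemma~\ref{lem:ball}. For
$f=\one_{B(x,1)}$ with $|x|=R>2$, the computation on caps gives
$\|f\|_X\lesssim R^\Lambda$, whereas $\|f\|_{L^2}$ does not depend on $R$. So the
angular exponent $\frac{(n-1)p}{\alpha p+n-1}$ of \cite{Lu} is the exact threshold
for the Morrey embedding. We do not claim that it is sharp for regularity.

The proof of Theorem~\ref{thm:main} uses \eqref{hyp} only through the first bound in
\eqref{ball}. It therefore applies to every weak solution such that
$\|u(t)\|_{L^2(B(x,r))}\le\varphi(t)\,r^{\frac n2-1+\frac2s}$ for all $x$ and $r$,
with $\varphi\in L^s(0,T)$ and $2\le s<\infty$. As in \cite{Lu}, the value
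$s=\infty$ is not reached.

\end{document}
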